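\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\calS}{\mathcal{S}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title[A rule of signs for Nikishin systems]{A rule of signs and partial Christoffel transforms of Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kozhan proved that a Nikishin system of two measures stays perfect when one of its measures is multiplied by $x-x_0$, where $x_0$ lies in the closed gap between the generating measures. We give a short proof that treats both measures and all multi-indices at once, and allows arbitrary powers of $x-x_0$. It consists in showing, by one induction, that the sequence $f,1,xf,x,x^2f,x^2,\ldots$ obeys Descartes' rule of signs for every non-rational Stieltjes function $f$.
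\end{abstract}

\maketitle

\section{Introduction}

Let $\bm\mu=(\mu_1,\mu_2)$ be a pair of real measures on $\bbR$ with finite moments, and let $\bbN=\{0,1,2,\ldots\}$. For $(n,m)\in\bbN^2$ with $N=n+m\ge1$, the type I multiple orthogonal polynomials $A_{n,m}$, $B_{n,m}$ are required to satisfy $\deg A_{n,m}<n$, $\deg B_{n,m}<m$, and
\begin{equation}\label{eq:typeI}
\int x^r A_{n,m}(x)\,d\mu_1(x)+\int x^r B_{n,m}(x)\,d\mu_2(x)=\delta_{r,N-1},\qquad 0\le r<N.
\end{equation}
The index $(n,m)$ is \emph{normal} if this square linear system has a unique solution. Equivalently, there is a unique monic polynomial of degree $N$ (the type II polynomial) orthogonal to degrees below $n$ with respect to $\mu_1$ and to degrees below $m$ with respect to $\mu_2$. The index $(0,0)$ is always normal, and $\bm\mu$ is \emph{perfect} if all indices are normal; see \cite[Ch.~23]{Ismail}.

Let $\sigma_1,\sigma_2$ be positive measures with finite moments and infinite supports, and suppose that the convex hulls $I_1,I_2$ of the supports have disjoint interiors. They generate the \emph{Nikishin system}
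\[
\mathcal N(\sigma_1,\sigma_2)=(\sigma_1,\m_{\sigma_2}\sigma_1),\qquad
\m_{\sigma_2}(z)=\int\frac{d\sigma_2(t)}{z-t}.
\]
We write $\Delta$ for the closed gap between $I_1$ and $I_2$. These intervals may be unbounded. They may also touch, in which case $\Delta$ is a point and, as usual, $\m_{\sigma_2}$ is assumed to be $\sigma_1$-integrable.

Kozhan \cite[Thms.~1 and 2]{Kozhan} showed that for every $x_0\in\Delta$ the two partial Christoffel transforms
\[
(\sigma_1,\,(x-x_0)\m_{\sigma_2}\sigma_1)\qquad\text{and}\qquad((x-x_0)\sigma_1,\,\m_{\sigma_2}\sigma_1)
\]
are perfect. These are the cases $(k,l)=(0,1)$ and $(1,0)$ of the following statement.

\begin{theorem}\label{thm:main}
Let $\mathcal N(\sigma_1,\sigma_2)$ be a Nikishin system. For all $x_0\in\Delta$ and $k,l\in\bbN$, the system
\[
\big((x-x_0)^k\sigma_1,\ (x-x_0)^l\,\m_{\sigma_2}\sigma_1\big)
\]
is perfect.
\end{theorem}

The proof in \cite{Kozhan} divides the indices into two cones for each of the two systems. Three of the four cases are reduced to auxiliary Nikishin systems, which are known to be perfect. The fourth needs a generalized Andr\'eief identity, Cauchy--Vandermonde determinants, a symmetrization, and a truncation of $\sigma_2$.

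Our proof has no such cases, evaluates no determinant, and does not assume that Nikishin systems are perfect. Take $x_0=0$, $I_2\subseteq(-\infty,0]$, and $f=\m_{\sigma_2}$. We show that a non-trivial real combination of
\begin{equation}\label{eq:list}
f,\quad 1,\quad xf,\quad x,\quad x^2f,\quad x^2,\quad\ldots
\end{equation}
has no more positive zeros than its coefficients have sign changes (Theorem~\ref{thm:signs}). The reason is that dividing out a zero leaves a combination of the same kind, with a new function $f$ and fewer sign changes. In particular, a combination of \emph{any} $N$ members of \eqref{eq:list} has fewer than $N$ positive zeros, and this gives Theorem~\ref{thm:main}. The only outside input is the classical integral representation of Stieltjes functions, a form of the Herglotz theorem that is also used in \cite{Kozhan}.

The same zero count gives information on type I polynomials.

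\begin{corollary}\label{cor:gap}
Let $A_{n,m}$, $B_{n,m}$ be the type I polynomials of $\mathcal N(\sigma_1,\sigma_2)$. None of the derivatives $A_{n,m}^{(i)}$, $0\le i<n$, and $B_{n,m}^{(j)}$, $0\le j<m$, has a zero in $\Delta$.
\end{corollary}

For $i=j=0$ this is \cite[Cor.~3]{Kozhan}, where it is obtained through a criterion of Kozhan and Vaktn\"as \cite{KV}.

\smallskip

Nikishin systems go back to \cite{Nik}. Their perfectness, which is the case $k=l=0$ above, is due to Driver and Stahl \cite{DS} for two measures. Fidalgo Prieto and L\'opez Lagomasino \cite{FL1,FL2} proved it for any number of measures, including unbounded and touching supports.

The devices that we combine are classical. Dividing out a zero and comparing sign changes is the proof of Descartes' rule associated with Segner and Gauss; for the use of partial sums see Laguerre \cite{Lag}, and also Arthan's proof as presented in \cite{Eberl}. The passage to the new function $f$ is a step of Schur--Nevanlinna type at a real node, cf.\ \cite{KN,AY}. The order in \eqref{eq:list} is borrowed from the rows of a Hurwitz matrix. Total nonnegativity of Hurwitz matrices of stable polynomials was found by Asner \cite{Asner} and Kemperman \cite{Kem}, and was developed for rational and meromorphic Stieltjes functions by Holtz and Tyaglov \cite{HT} and Dyachenko \cite{Dya}. Theorem~\ref{thm:signs} can be viewed as a counterpart of these results for general Stieltjes functions, although its proof does not use them. Finally, deducing normality from a bound on zeros is the standard argument for AT systems \cite[Ch.~23]{Ismail}.

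Section~\ref{s:prel} contains one lemma on Stieltjes functions. Section~\ref{s:main} proves the rule of signs, Theorem~\ref{thm:main}, and Corollary~\ref{cor:gap}. The last two sections are complements: Section~\ref{s:sign} finds the signs of the Hankel determinants, and Section~\ref{s:ex} gives two examples.

\section{Preliminaries}\label{s:prel}

\subsection{Stieltjes functions}

Write $\bbR_+=[0,\infty)$, $\bbR_-=(-\infty,0]$, and $\bbC_+=\{z:\Im z>0\}$. Let $\calS$ be the set of \emph{non-rational} holomorphic functions $f$ on $\bbC\setminus\bbR_-$ such that
\[
f>0\ \text{ on }(0,\infty),\qquad \Im f\le0\ \text{ on }\bbC_+.
\]
By the representation theorem for Stieltjes functions (\cite[Thm.~S1.5.1]{KK}; see \cite[Sect.~2]{Kats} for the present sign convention), $f\in\calS$ if and only if
\begin{equation}\label{eq:rep}
f(z)=b+\int_{\bbR_-}\frac{d\sigma(t)}{z-t},
\end{equation}
where $b\ge0$ and $\sigma$ is a positive measure with infinite support and $\int(1+|t|)^{-1}d\sigma(t)<\infty$. Here infinite support corresponds to non-rationality, by Stieltjes inversion.

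\subsection{Two transforms}

Part (i) of the next lemma is well known; it also appears in \cite[Lemma~4(iv)]{Kozhan}.

\begin{lemma}\label{lem:step}
Let $f\in\calS$.
\begin{itemize}
\item[(i)] The function $f^*(z)=1/(zf(z))$ belongs to $\calS$.
\item[(ii)] For $a>0$, put
\[
p(z)=\frac{f(a)-f(z)}{z-a},\qquad q(z)=\frac{zf(z)-af(a)}{z-a}.
\]
Then $q>0$ on $(0,\infty)$ and $p/q\in\calS$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:rep},
\[
\Im\big(zf(z)\big)=\Big(b+\int\frac{|t|\,d\sigma(t)}{|z-t|^2}\Big)\Im z,
\]
and the bracket is positive. So $zf(z)$ has no non-real zeros and maps $\bbC_+$ into $\bbC_+$. It is also non-rational and positive on $(0,\infty)$. Hence its reciprocal lies in $\calS$.

(ii) By \eqref{eq:rep},
\[
p(z)=\int\frac{d\sigma(t)}{(a-t)(z-t)},\qquad
q(z)=b+\int\frac{|t|\,d\sigma(t)}{(a-t)(z-t)}.
\]
Thus $p\in\calS$, and $q>0$ on $(0,\infty)$. The definitions give $zp+q=f(a)$, so
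\[
h:=\frac{q}{zp}=f(a)\,p^*-1 .
\]
The first expression shows that $h>0$ on $(0,\infty)$. The second shows, by (i), that $h$ is holomorphic on $\bbC\setminus\bbR_-$ and non-rational, with $\Im h\le0$ on $\bbC_+$. Therefore $h\in\calS$, and $p/q=h^*\in\calS$ by (i).
\end{proof}

\section{The rule of signs and perfectness}\label{s:main}

\subsection{The sequence $f,1,xf,x,\ldots$}

For $f\in\calS$, number the functions \eqref{eq:list} as
\[
u_{2i}(x)=x^if(x),\qquad u_{2i+1}(x)=x^i,\qquad i\in\bbN .
\]
All of them are positive on $(0,\infty)$. For a real vector $\bm c$, let $V(\bm c)$ be the number of its sign changes after the zero entries are deleted.

\begin{theorem}\label{thm:signs}
Let $f\in\calS$, and let $\bm c=(c_0,\ldots,c_d)$ be a non-zero real vector. Then $F=\sum_{j=0}^d c_ju_j$ has at most $V(\bm c)$ zeros in $(0,\infty)$, counted with multiplicity.
\end{theorem}

\begin{proof}
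We use induction on $d$, for all $f\in\calS$ simultaneously. There is nothing to prove if $F$ has no zero in $(0,\infty)$, and this covers $d=0$. So let $F(a)=0$ with $a>0$.

Take $p,q$ from Lemma~\ref{lem:step}(ii), and let $v_{2i}=x^ig$, $v_{2i+1}=x^i$ be the sequence attached to $g=p/q\in\calS$. There are constants $\gamma_j>0$ such that
\begin{equation}\label{eq:diff}
\frac{u_{j+1}(x)}{u_{j+1}(a)}-\frac{u_j(x)}{u_j(a)}=\gamma_j\,(x-a)\,q(x)\,v_j(x),\qquad j\in\bbN.
\end{equation}
Indeed, for $j=0$ and $j=1$ these are the definitions of $p$ and $q$, with $\gamma_0=1/f(a)$ and $\gamma_1=1/(af(a))$. Raising $j$ by $2$ multiplies the left side by $x/a$ and $v_j$ by $x$, so we may take $\gamma_{j+2}=\gamma_j/a$.

Let $s_j=\sum_{i=0}^{j}c_iu_i(a)$. Then $s_{-1}=0$, $s_d=F(a)=0$, and $s_j-s_{j-1}=c_ju_j(a)$. In particular, $\bm s=(s_0,\ldots,s_{d-1})$ is non-zero. Summation by parts and \eqref{eq:diff} give
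\[
F(x)=\sum_{j=0}^d(s_j-s_{j-1})\frac{u_j(x)}{u_j(a)}
=-(x-a)\,q(x)\sum_{j=0}^{d-1}\gamma_js_j\,v_j(x).
\]
Since $q>0$ and $\gamma_j>0$, the induction hypothesis for $g$ shows that $F$ has at most $1+V(\bm s)$ zeros in $(0,\infty)$.

It remains to check that $1+V(\bm s)\le V(\bm c)$. Let $r=V(\bm s)$, and choose $j_0<\cdots<j_r$ so that $s_{j_0},\ldots,s_{j_r}$ are non-zero and alternate in sign. The $r+2$ successive differences of
\[
0=s_{-1},\quad s_{j_0},\quad\ldots,\quad s_{j_r},\quad s_d=0
\]
are then non-zero and alternate in sign. They are the sums of $c_ju_j(a)$ over $r+2$ consecutive blocks of indices. Each block contains a $c_j$ with the sign of its sum, so $V(\bm c)\ge r+1$.
\end{proof}

\subsection{Systems $(x^k\sigma_1,x^l\m_{\sigma_2}\sigma_1)$}

Fix $x_0\in\Delta$. A substitution $x\mapsto\pm(x-x_0)$ preserves degrees of polynomials and changes the Markov function at most by a sign. Multiplying a measure by $-1$ does not affect normality. We may therefore assume from now on that
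\[
x_0=0,\qquad I_1\subseteq\bbR_+,\qquad I_2\subseteq\bbR_-.
\]
Then $f=\m_{\sigma_2}\in\calS$. Since $f$ is $\sigma_1$-integrable and bounded on $[1,\infty)$, every $u_j$ is $\sigma_1$-integrable.

\begin{lemma}\label{lem:orth}
Let $F=\sum c_ju_j$ have real coefficients, of which at least one and at most $N$ are non-zero. Then $\int QF\,d\sigma_1\ne0$ for some polynomial $Q$ of degree less than $N$.
\end{lemma}

\begin{proof}
Let $Q$ be the monic polynomial whose zeros are those of $F$ in $(0,\infty)$, with the same multiplicities. By Theorem~\ref{thm:signs}, $\deg Q\le V(\bm c)<N$. Replacing $F$ by $-F$ if necessary, we have $QF\ge0$ on $(0,\infty)$, with equality at finitely many points only. If $\sigma_1$ has an atom at $0$, then $f(0)<\infty$ by integrability. In that case $f$ is continuous on $\bbR_+$ by monotone convergence, so $QF\ge0$ at $0$ as well. As $\sigma_1$ has infinite support, $\int QF\,d\sigma_1>0$.
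\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $(n,m)$ is not normal, and let $N=n+m$. The homogeneous version of \eqref{eq:typeI} then has a real solution $(A,B)\ne(0,0)$ with $\deg A<n$ and $\deg B<m$. This means that
\[
F=x^kA+x^lBf
\]
is $\sigma_1$-orthogonal to all polynomials of degree less than $N$. But $F$ is a non-trivial combination of $N$ of the functions $u_j$, contrary to Lemma~\ref{lem:orth}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Move the given point of $\Delta$ to $0$ as above. By \eqref{eq:typeI}, the function $F=A_{n,m}+B_{n,m}f$ is non-zero and $\sigma_1$-orthogonal to all polynomials of degree less than $n+m-1$. By Lemma~\ref{lem:orth}, it has more than $n+m-1$ non-zero coefficients. So all $n$ Taylor coefficients of $A_{n,m}$ at $0$, and all $m$ of $B_{n,m}$, are non-zero.
\end{proof}

\begin{remark}\label{rem:mass}
The moments of $\sigma_2$ were never used. It is enough that $\int(1+|t|)^{-1}d\sigma_2(t)<\infty$ and that $\m_{\sigma_2}$ be $\sigma_1$-integrable. The proof thus includes the extension to infinite mass noted in \cite[Sect.~5]{Kozhan}.
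\end{remark}

\section{Signs of Hankel determinants}\label{s:sign}

Keep the normalization of Section~\ref{s:main}. The stacked Hankel determinant $H_{n,m}$ of $(x^k\sigma_1,x^lf\sigma_1)$ has the rows $\big(\int x^rw\,d\sigma_1\big)_{0\le r<N}$, where $w$ runs through
\begin{equation}\label{eq:rows}
x^k,\ \ldots,\ x^{k+n-1},\quad x^lf,\ \ldots,\ x^{l+m-1}f
\end{equation}
in this order. The next formula contains the three parts of the sign proposition in \cite[Sect.~4]{Kozhan}.

\begin{proposition}
The sign of $H_{n,m}$ is $(-1)^\nu$, where $\nu$ is the number of pairs $(i,j)$ with $0\le i<n$, $0\le j<m$, and $k+i\ge l+j$.
\end{proposition}

\begin{proof}
Sort \eqref{eq:rows} as $u_{j_1},\ldots,u_{j_N}$ with $j_1<\cdots<j_N$. This permutation has $\nu$ inversions, so the ordinary Andr\'eief identity gives
\[
(-1)^\nu H_{n,m}=\int_{x_1<\cdots<x_N}\det\big(u_{j_r}(x_s)\big)\prod_{r<s}(x_s-x_r)\prod_{s}d\sigma_1(x_s).
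\]
Fix $0<x_1<\cdots<x_N$. By Theorem~\ref{thm:signs}, $\det(u_{j_r}(x_s))\ne0$ for every $f\in\calS$. Since $\calS$ is convex by \eqref{eq:rep}, the sign does not depend on $f$. For $f=z^{-1/2}$ we get the generalized Vandermonde determinant $\det\big(x_s^{(j_r-1)/2}\big)$, which is positive. An atom of $\sigma_1$ at $0$ is handled by continuity, as in Lemma~\ref{lem:orth}. So the integral is non-negative, and it is non-zero by Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}[The classical rule]
For $f=z^{-1/2}$ we have $u_j=y^{j-1}$ with $y=\sqrt x$. Theorem~\ref{thm:signs} becomes Descartes' rule for the polynomial $\sum c_jy^j$. Here $(x-a)q(x)=y-\sqrt a$, so the inductive step is ordinary division by a linear factor.
\end{example}

\begin{example}[Multiple Laguerre weights]
Let $\alpha_1>\alpha_2>-1$ have a non-integer difference, and write $\alpha_1-\alpha_2=k+\gamma$ with $k\in\bbN$ and $0<\gamma<1$. Take $f=z^{-\gamma}\in\calS$ and $d\sigma_1=x^{\alpha_2+\gamma}e^{-x}dx$ on $\bbR_+$. Then $(x^k\sigma_1,f\sigma_1)$ has the weights $x^{\alpha_1}e^{-x}$ and $x^{\alpha_2}e^{-x}$. By Remark~\ref{rem:mass}, Theorem~\ref{thm:main} recovers the known perfectness of this system for all such parameters. The range $\alpha_1-\alpha_2<2$ is treated in \cite[Ex.~1]{Kozhan}.
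\end{example}

\end{document}
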